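\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Y}{\mathbb Y}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H^2}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title{A short proof of regularity near a minimal cone for Mumford-Shah minimizers in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We give a short proof of Lemenant's theorem: if the singular set of a Mumford-Shah minimizer in $\R^3$ is close in some ball to a minimal cone of type $\Pp$, $\Y$ or $\T$, then it is a $C^{1,\alpha}$ image of that cone in a ball of comparable size. The main point is a maximal function estimate. It shows that when the Dirichlet energy $e$ is small, the holes of the singular set can be closed with a surface of area $O(e^{5/4})$. One blow-up then gives the decay of the energy. No stopping time, bad mass or Whitney extension is needed.

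\section*{Introduction}

To detect the edges of an image $g\in L^\infty(\Omega)$, $\Omega\subset\R^n$, D.~Mumford and J.~Shah \cite{ms} suggested minimizing
$$J(u,K)=\int_{\Omega\setminus K}|\nabla u|^2+\int_{\Omega\setminus K}(u-g)^2+\mathcal H^{n-1}(K)$$
among closed sets $K$ and functions $u$ that are regular off $K$. Minimizers exist \cite{dcl}, and $K$ is a $C^1$ hypersurface near almost every one of its points \cite{d1,afp}. For $n=2$ a proof of the full description conjectured in \cite{ms} has recently been announced; see for instance \cite{dea}.

For $n=3$ one expects $K$ to have the singularities of soap films, classified by J.~Taylor \cite{ta}, wherever the Dirichlet energy is small. A.~Lemenant proved this in \cite{le}, using his companion paper \cite{le0}. Our purpose is to give a much shorter proof, which relies on no lemma from these two papers.

Let us fix the definitions. Balls are open, $B_t=B(0,t)$, and $\Omega\subset\R^3$ is open. A pair $(u,K)$ is admissible if $K$ is closed in $\Omega$, $u\in W^{1,2}_{loc}(\Omega\setminus K)$, and $\int_B|\nabla u|^2+\HH(K\cap B)<\infty$ for all balls with $\bar B\subset\Omega$. (The set $K$ has zero volume and is ignored in integrals.) A gauge is a nondecreasing function $h\geq0$ with $h(0^+)=0$.

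\begin{defin}
A competitor for $(u,K)$ in a ball $B$, $\bar B\subset\Omega$, is an admissible pair $(w,L)$, equal to $(u,K)$ outside $B$, such that points of $\Omega\setminus(B\cup K)$ in different components of $\Omega\setminus K$ are in different components of $\Omega\setminus L$. An admissible pair $(u,K)$ is a minimizer with gauge $h$ if
$$\int_B|\nabla u|^2+\HH(K\cap B)\leq\int_B|\nabla w|^2+\HH(L\cap B)+t^2h(t)$$
for every competitor in every such ball $B$, where $t$ is the radius of $B$.
\end{defin}

Except for the limits given by Theorem \ref{limits} below, minimizers are assumed to be \emph{reduced}: $u$ has no $W^{1,2}_{loc}$ extension to the complement of a smaller closed set. Closed $\HH$-null sets are removable, so $K$ is then the support of $\HH|_K$. We use the normalized energy and distance
$$\omega(x,r)=\frac1{r^2}\int_{B(x,r)}|\nabla u|^2,\qquad
D_{x,r}(E,F)=\frac1r\max\Big\{\sup_{E\cap B(x,r)}\dist(\cdot,F),\sup_{F\cap B(x,r)}\dist(\cdot,E)\Big\}.$$
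They are invariant under the rescaling $u\mapsto r^{-1/2}u(x+r\,\cdot)$, $K\mapsto(K-x)/r$, which turns the gauge into $h(r\,\cdot)$.

\begin{defin}\label{cones}
Let $N\in\{2,3,4\}$, and let the unit vectors $p_1,\dots,p_N$ be the vertices of a segment, an equilateral triangle or a regular tetrahedron centered at $0$. For $z\in\R^3$ put
$$A_k=\{y\,;\ (y-z)\cdot p_k>(y-z)\cdot p_l\text{ for all }l\neq k\}.$$
The set $Z=\R^3\setminus\bigcup_kA_k$ is a minimal cone centered at $z$, of type $\Pp$, $\Y$ or $\T$ respectively. The convex sets $A_k$ are its chambers.
\end{defin}

Thus $Z$ is a plane, three half planes at $120^\circ$, or the cone over the edges of a regular tetrahedron. Its density $\theta_Z=\HH(Z\cap B(z,1))$ is $\pi$, $3\pi/2$ or $3\arccos(-1/3)$, and increases with $N$.

If $Z$ is centered at $x$, we say that $K$ is \emph{$C^{1,\alpha}$ equivalent to $Z$ in $B=B(x,t)$} when there is a $C^{1,\alpha}$ diffeomorphism $\phi$ from $B$ onto its image such that $B\subset\phi(B)$ and $K\cap\phi(B)=\phi(Z\cap B)$. In particular $K\cap B=\phi(Z\cap B)\cap B$. This property passes to smaller concentric balls, by composing $\phi$ with a dilation.

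Here are the main theorem of \cite{le} and its variant with a hypothesis on the energy.

\begin{theo}\label{main}
For each $b\in(0,1]$ there are $\varepsilon,c,\alpha\in(0,1)$ with the following property. Let $(u,K)$ be a reduced minimizer in $\Omega\supset B(x,r)$ whose gauge satisfies
\begin{equation}\label{gauge}
h(t)\leq\varepsilon(t/r)^b\quad\text{for }0<t\leq r.
\end{equation}
If $D_{x,r}(K,Z)\leq\varepsilon$ for a minimal cone $Z$ centered at $x$, then $K$ is $C^{1,\alpha}$ equivalent to $Z$ in $B(x,cr)$.
\end{theo}

\begin{theo}\label{main2}
For each $b\in(0,1]$ there are $\varepsilon,c,\alpha\in(0,1)$ with the following property. Let $(u,K)$ be a reduced minimizer in $\Omega\supset B(x,r)$ satisfying \eqref{gauge}. If $x\in K$ and $\omega(x,r)\leq\varepsilon$, then $K$ is $C^{1,\alpha}$ equivalent to some minimal cone in $B(x,cr)$.
\end{theo}

For $h(t)=C_0t^b$, condition \eqref{gauge} just says $h(r)\leq\varepsilon$. Minimizers of $J$ have gauge $C\|g\|_\infty^2t$ \cite[Proposition 7.8]{d}, so for them all the constants are absolute. The statements in the arXiv version of \cite{le} display only the condition $h(r)\leq\varepsilon$. Power decay of $h$, and the dependence on $b$, are implicit there, since the proof ends with Theorem \ref{taylor} below. For an arbitrary gauge the $C^{1,\alpha}$ conclusion is false. Remark \ref{general} gives a counterexample and shows what remains true.

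We use three results from the general theory, all of which are also used in \cite{le}. The first concerns limits. Let $0<R\leq\infty$. A sequence of minimizers $(u_j,K_j)$ in $\Omega_j$, with gauges $h_j$, is \emph{asymptotically minimal in $B_R$} if for each $\rho<R$ we have $B_\rho\subset\Omega_j$ for large $j$, and $h_j(\rho)\to0$.

\begin{theo}[{\cite[Section 35, Propositions 37.8 and 37.18, Theorem 38.3]{d}}]\label{limits}
Such a sequence has a subsequence that converges to a minimizer $(v,K)$ in $B_R$ with gauge $0$, in the following sense: $K_j\to K$ locally in $B_R$ for the Hausdorff distance, and $\nabla u_j\rightharpoonup\nabla v$ weakly in $L^2_{loc}(B_R)$. The set $K$ is the support of $\HH|_K$, and for all balls with $\bar B\subset B_R$,
\begin{equation}\label{lsc}
\HH(K\cap B)\leq\liminf_j\HH(K_j\cap B).
\end{equation}
\end{theo}

The other two results concern sets only.

\begin{theo}[{\cite[Theorem 1.9]{d3}}]\label{global}
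Let $(v,K)$ be a minimizer in $\R^3$ with gauge $0$ and $\nabla v=0$, so that $K$ minimizes area under the separation constraint. Then the support of $\HH|_K$ is empty or is a minimal cone.
\end{theo}

Let $U$ be a ball and $E$ a relatively closed subset with locally finite area, equal to the support of $\HH|_E$. We call $E$ \emph{almost minimal in $U$ with gauge $h$} if
$$\HH(E\setminus f(E))\leq\HH(f(E)\setminus E)+s^2h(s)$$
whenever $f:U\to U$ is Lipschitz and $\{f\neq\mathrm{id}\}\cup f(\{f\neq\mathrm{id}\})$ is relatively compact in $U$, of diameter less than $s$. Put $\theta(z,t)=t^{-2}\HH(E\cap B(z,t))$. We need G.~David's quantitative form of Taylor's theorem.

\begin{theo}[{\cite[(3.8), Proposition 3.14, Theorem 1.15, Corollary 12.25]{d5}}]\label{taylor}
For each $b\in(0,1]$ there are positive constants $\alpha,\varepsilon_*,c_*,C_*$ with the following property. Let $E$ be almost minimal in $U\supset B(z,300\rho)$ with gauge $\kappa(t/\rho)^b$, where $z\in E$ and $\kappa\leq\varepsilon_*$.

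{\rm(i)} The limit $\theta(z)=\lim_{t\to0}\theta(z,t)$ exists and is the density of a minimal cone. Moreover $\theta(z)\leq\theta(z,110\rho)+C_*\kappa$.

{\rm(ii)} For all small $t$ there are a minimal cone $X$ centered at $z$, with $\theta_X=\theta(z)$, and a $C^{1,\alpha}$ diffeomorphism $\Phi$ from $B(z,2t)$ onto its image, such that $\Phi(z)=z$, $|\Phi-\mathrm{id}|\leq t/100$ and $E\cap B(z,t)=\Phi(X\cap B(z,2t))\cap B(z,t)$.

{\rm(iii)} One can take $t=c_*\rho$ in {\rm(ii)} if $\theta(z,110\rho)\leq\theta(z)+\varepsilon_*$ and $D_{z,100\rho}(E,Z)\leq\varepsilon_*$ for a minimal cone $Z$ centered at $z$ with $\theta_Z=\theta(z)$.
\end{theo}

As in \cite{le}, we show that $\omega$ decays like a power of the radius, deduce that $K$ is almost minimal, and apply Theorem \ref{taylor}. The difficulty is the decay, because $K$ may have holes and nothing is known about it at small scales. In \cite{le} the holes are filled with a level set of $u$, whose area is bounded by $\omega^{1/2}$ divided by the normalized jump. A stopping time then isolates the balls where the geometry is bad, $u$ is extended across them, and the decay theorem of \cite{le0} is applied. Energy, jump, flatness and the mass of the bad balls have to be propagated together.

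We observe that the level set is much smaller than this. Near a cone, $u$ is close to a constant $m_k$ deep inside each chamber. We prove the pointwise bound
$$\min\big(1,\min_k|u(y)-m_k|\big)^2\leq C\big(e+\sup_t\omega(y,t)\big),$$
where $e$ is the energy at the unit scale. By the covering lemma, $u$ is then far from all the $m_k$ only on a set of volume $O(e^{3/2})$. This set can be walled off with area $O(e^{5/4})$, which is negligible compared with $e$. On the rest of the ball, the value of $u$ tells us to which chamber a point should be assigned. Test functions can therefore be transplanted from the cone without any knowledge of the shape of $K$. Only $\omega$ has to be followed from one scale to the next.

Several ingredients are borrowed. Filling holes with a level set, and bounding the jump from below by opening a hole, are techniques from \cite{d} that are also used in \cite{le}. Paths escaping from $K$ were built in the plane by Bonnet and David \cite{bd}; see also \cite{d,ll2,lll}. Dividing by the energy and passing to the limit goes back to \cite{dcl}, and to \cite{afp} near a plane. Labourie and Lemenant \cite{ll1} do this for the Griffith energy near a plane, but keep the bad mass and the extension lemma. Concluding with a Liouville theorem is in the manner of \cite{si}. The point we believe to be new is the estimate \eqref{weak} and its use to close the holes at cost $o(e)$.

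Section 1 builds the competitors for sequences that converge to a cone. Section 2 proves the decay of the energy, the almost minimality of $K$, and the two theorems.

\section{Construction of the competitors}

We check the separation constraint with the following criterion. Suppose that $L=K$ outside $\bar B$, that $L\supset K\cap\partial B$, and that
\begin{equation}\label{sep}
\text{points of $\partial B$ joined by a path in $\bar B\setminus L$ are in the same component of $\Omega\setminus K$.}
\end{equation}
Then the constraint holds in all slightly larger balls. Indeed, a polygonal path in $\Omega\setminus L$ with ends outside $\bar B$ makes finitely many excursions into $\bar B$, and each can be replaced by a path in $\Omega\setminus K$.

For instance, taking $L=K\cup\partial B$ and $w=0$ in $B=B(x,t)$ gives
\begin{equation}\label{trivial}
\omega(x,t)\leq4\pi+h(2t).
\end{equation}
By Morrey's lemma, we may therefore assume that $u$ is continuous in $\Omega\setminus K$.

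Let $Z$ be as in Definition \ref{cones}. For $y\in A_k$, $\dist(y,Z)$ is the minimum over $l\neq k$ of $(y-z)\cdot(p_k-p_l)/|p_k-p_l|$. Hence the sets
$$A_k^\beta=\{y\in A_k\,;\ \dist(y,Z)>\beta\}$$
are convex. Since $p_k\cdot(p_k-p_l)/|p_k-p_l|=\frac12|p_k-p_l|\geq\sqrt{2/3}$, we also have
\begin{equation}\label{away}
\dist(y+tp_k,Z)\geq\dist(y,Z)+\tfrac45t\quad\text{for }y\in A_k,\ t\geq0.
\end{equation}

\subsection{Walls and control of the jump}\label{walls}

The two lemmas of this subsection are standard in substance, and we prove them for completeness. In both, $(u_j,K_j)$ is asymptotically minimal in $B_R$ and converges to $(v,Z)$, where $Z$ is a minimal cone centered in $B_R$.

Fix balls $Q_k$ with $\bar Q_k\subset A_k\cap B_R$. For large $j$, let $m_{j,k}$ be the mean of $u_j$ on $Q_k$, and let $\Omega_{j,k}$ be the component of $\Omega_j\setminus K_j$ that contains $Q_k$. Normalize $v$ in each chamber to have mean zero on $Q_k$. For $\beta>0$ and $\rho<R$, the convex set $A_k^\beta\cap\bar B_\rho$ misses $K_j$ when $j$ is large. By the Poincar\'e inequality and Rellich's theorem,
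\begin{equation}\label{rellich}
u_j-m_{j,k}\to v\quad\text{in }L^2(A_k^\beta\cap B_\rho).
\end{equation}

Given a ball with $\bar B\subset B_R$ and a small $\beta>0$, we use the wall
$$W=\{y\in\partial B\,;\ \dist(y,Z)\leq\beta\},$$
whose area tends to $0$ with $\beta$. We also use a Lipschitz function $0\leq\chi\leq1$, equal to $0$ where $\dist(\cdot,Z)\leq\beta/2$ and to $1$ where $\dist(\cdot,Z)\geq\beta$. For large $j$, $\chi$ vanishes near $K_j\cap\bar B$.

\begin{lem}\label{jump}
Assume that $\nabla u_j\to0$ in $L^2_{loc}(B_R)$. There is $\lambda\in(0,1)$ such that, for large $j$ and $k\neq l$, either $\Omega_{j,k}\neq\Omega_{j,l}$ or $|m_{j,k}-m_{j,l}|\geq2\lambda$.
\end{lem}

{\bf Proof :} Otherwise there are $k\neq l$ and a subsequence along which $\Omega_{j,k}=\Omega_{j,l}$ and $m_{j,k}-m_{j,l}\to0$. Any two chambers share a face. Take $B$ centered on the face between $A_k$ and $A_l$, so small that $\bar B$ meets no other chamber. Put
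$$L_j=(K_j\setminus B)\cup W,\qquad w_j=m_{j,k}+\chi\,(u_j-m_{j,k})\ \text{ in }B,$$
and $w_j=u_j$ outside $B$. Condition \eqref{sep} holds because $\partial B\setminus W\subset\Omega_{j,k}$. Since $v=0$, \eqref{rellich} gives $\int_B|\nabla w_j|^2\to0$. Minimality yields $\limsup_j\HH(K_j\cap B)\leq\HH(W)$, which contradicts \eqref{lsc} when $\beta$ is small. \qed

\begin{lem}\label{strong}
We have $\nabla u_j\to\nabla v$ strongly in $L^2_{loc}(B_R)$, and $\HH(K_j\cap B_\rho)\to\HH(Z\cap B_\rho)$ for all $\rho<R$.
\end{lem}

{\bf Proof :} Let $B=B_\rho$ and $\eta\in C_c^\infty(B;[0,1])$. Put
$$L_j=(K_j\setminus B)\cup W\cup(Z\cap B),\qquad w_j=m_{j,k}+v+(1-\eta)\chi\,(u_j-m_{j,k}-v)\ \text{ in }A_k\cap B,$$
and $w_j=u_j$ outside $B$. A path in $\bar B\setminus L_j$ stays in one chamber $A_k$. If its ends are on $\partial B$, they lie in the convex set $A_k^\beta\cap\bar B$, which misses $K_j$. So \eqref{sep} holds.

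Let $\xi_j=\nabla u_j-\nabla v$. By \eqref{rellich}, $\nabla w_j=\nabla v+(1-\eta)\chi\xi_j+o(1)$ in $L^2(B)$. Expand the squares in the minimality inequality. The cross terms tend to $0$ because $\xi_j\rightharpoonup0$, and we get
$$\limsup_j\Big(\int_{\{\eta=1\}}|\xi_j|^2+\HH(K_j\cap B)\Big)\leq\HH(Z\cap B)+\HH(W).$$
Let $\beta\to0$ and use \eqref{lsc}. As $\rho$ and $\eta$ are arbitrary, both assertions follow. \qed

\subsection{Escaping from the singular set}

Write $u_{y,t}$ for the mean of $u$ on $B(y,t)$. The next lemma assumes that the energy is small only on balls centered at one point.

\begin{lem}\label{chain}
There are absolute constants $\Lambda\geq10$, $\delta>0$ and $C$ with the following property. Let $(u,K)$ be a minimizer in $\Omega\supset B(y,\Lambda s)$, with $y\notin K$, and put $M=\sup_{0<t\leq\Lambda s}\omega(y,t)$. If $M+h(\Lambda s)\leq\delta$, then the component of $y$ in $B(y,2s)\setminus K$ contains a point $y^*$ such that
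$$\dist(y^*,K)\geq s\qquad\text{and}\qquad|u(y)-u_{y^*,s/2}|\leq C\sqrt{sM}.$$
\end{lem}

{\bf Proof :} We claim that the following holds for some integer $\Lambda\geq10$. If $B(z,\Lambda t)\subset\Omega$, $\dist(z,K)\geq t$ and $\omega(z,\Lambda t)+h(\Lambda t)\leq\Lambda^{-3}$, then there is a point $z'$ with
\begin{equation}\label{double}
|z'-z|\leq2t,\qquad\dist(z',K)\geq2t,\qquad\dist([z,z'],K)\geq t/2.
\end{equation}
If not, take a counterexample for each $\Lambda=j$, rescaled so that $z=0$ and $t=1$. Then $\int_{B_j}|\nabla u_j|^2\leq1/j$ and $h_j(j)\to0$. By Theorems \ref{limits} and \ref{global}, a subsequence of $K_j$ converges to the empty set or to a minimal cone $Z$ with $\dist(0,Z)\geq1$. In the first case take $z'=0$. In the second take $z'=2p_k$, where $0\in A_k$, and use \eqref{away}. In both cases \eqref{double} holds for large $j$, a contradiction.

Put $\delta=\Lambda^{-3}/4$. Choose $n\geq1$ with $2^{-n}s\leq\dist(y,K)$, and let $t_i=2^{i-n}s$. Starting from $y_0=y$, we construct points $y_0,\dots,y_n$ with $\dist(y_i,K)\geq t_i$ and $|y_i-y|<2t_i$. Given $y_i$ with $i<n$, we have $B(y_i,\Lambda t_i)\subset B(y,2\Lambda t_i)\subset B(y,\Lambda s)$, so $\omega(y_i,\Lambda t_i)\leq4M$. The claim, applied to $y_i$ and $t_i$, provides $y_{i+1}$. Let $y^*=y_n$. The broken line through the $y_i$ joins $y$ to $y^*$ in $B(y,2s)\setminus K$.

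The open $t_i/2$-neighborhood of $[y_i,y_{i+1}]$ and the ball $B(y_{i+1},t_i)$ are convex subsets of $B(y,5t_i)\setminus K$, and both contain $B(y_{i+1},t_i/2)$. The Poincar\'e inequality in these two sets gives
$$|u_{y_i,t_i/2}-u_{y_{i+1},t_{i+1}/2}|\leq Ct_i^{-1/2}\|\nabla u\|_{L^2(B(y,5t_i))}\leq C\sqrt{t_iM}.$$
Likewise $|u_{y,t}-u_{y,t/2}|\leq C\sqrt{tM}$ for $t\leq t_0$, and $u_{y,t}\to u(y)$ as $t\to0$. Summing the geometric series ends the proof. \qed

\subsection{Closing the holes}

We now also allow $Z=\emptyset$, viewed as a cone with the single chamber $\R^3$. Lemma \ref{jump} is vacuous in that case. We say that $v$ is \emph{energy minimizing in $B_R\setminus Z$} if, for all $\rho<R$, we have $v\in W^{1,2}(B_\rho\setminus Z)$ and
$$\int_{B_\rho}|\nabla v|^2\leq\int_{B_\rho}|\nabla(v+\varphi)|^2\quad\text{for all }\varphi\in W^{1,2}(B_R\setminus Z)\text{ that vanish outside }B_\rho.$$
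Since the chambers are convex, the first condition follows from $\nabla v\in L^2(B_\rho)$. The next proposition is the main step of the paper.

\begin{prop}\label{linear}
Let $(u_j,K_j)$ be asymptotically minimal in $\R^3$. Let $e_j>0$ tend to $0$, and assume that for every $\rho>0$,
$$\int_{B_\rho}|\nabla u_j|^2=O(e_j)\qquad\text{and}\qquad h_j(\rho)=o(e_j).$$
Then, along a subsequence, $e_j^{-1/2}\nabla u_j\to\nabla v$ strongly in $L^2_{loc}(\R^3)$, where $v$ is energy minimizing in $\R^3\setminus Z$ and $Z$ is a minimal cone or is empty.
\end{prop}

{\bf Proof :} By Theorems \ref{limits} and \ref{global} we may assume that $K_j\to Z$ with $Z$ as stated. Take $Q_k$, $m_{j,k}$, $\Omega_{j,k}$ and $\lambda$ from Subsection \ref{walls}, and put $v_{j,k}=e_j^{-1/2}(u_j-m_{j,k})$. These functions are bounded in $W^{1,2}_{loc}(A_k)$. After extraction there is a function $v$ on $\R^3\setminus Z$ such that $v_{j,k}\to v$ almost everywhere in $A_k$ and
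$$\xi_j:=e_j^{-1/2}\nabla u_j-\nabla v\rightharpoonup0\quad\text{weakly in }L^2_{loc}(\R^3).$$
Fix $\rho$ so large that $B_\rho$ contains the $Q_k$, and fix $\varphi\in W^{1,2}(\R^3\setminus Z)$ vanishing outside $B_\rho$. Let $B=B_{2\rho}$. Below, $j$ is large and $C$ does not depend on $j$.

\medskip
\emph{Step 1: $u_j$ is close to one of the $m_{j,k}$ outside a very small set.} On $\Omega_j\setminus K_j$ define
$$d_{j,k}=\begin{cases}\min(1,|u_j-m_{j,k}|)&\text{in }\Omega_{j,k},\\ 1&\text{elsewhere,}\end{cases}\qquad d_j=\min_kd_{j,k}.$$
These functions are continuous and in $W^{1,2}_{loc}(\Omega_j\setminus K_j)$, and $|\nabla d_j|\leq|\nabla u_j|$. Let $M_j(y)=\sup_{0<t\leq\Lambda}\omega_j(y,t)$, where $\omega_j$ is the normalized energy of $u_j$. We claim that
\begin{equation}\label{pointwise}
d_j(y)^2\leq C\big(M_j(y)+e_j\big)\quad\text{for all }y\in B\setminus K_j.
\end{equation}
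This is clear if $M_j(y)>\delta/2$, because $d_j\leq1$. Otherwise apply Lemma \ref{chain} with $s=1$. Since $K_j\to Z$, the ball $B(y^*,1/2)$ lies in $A_k^{1/4}\cap B_{2\rho+3}$ for some $k$. The convex hull of the latter set and $Q_k$ is a fixed set that misses $K_j$. Hence $y\in\Omega_{j,k}$. By the Poincar\'e inequality in this convex hull, the mean of $u_j$ on $B(y^*,1/2)$ is within $C\sqrt{e_j}$ of $m_{j,k}$. This proves \eqref{pointwise}.

By the Vitali covering lemma, $B\cap\{M_j>\sigma\}$ is covered by balls $B(y_i,5t_i)$, where the $B(y_i,t_i)\subset B_{2\rho+\Lambda}$ are disjoint and $\sigma t_i^2<\int_{B(y_i,t_i)}|\nabla u_j|^2$. Thus
$$|B\cap\{M_j>\sigma\}|\leq C\sum_it_i^3\leq C\Big(\sum_it_i^2\Big)^{3/2}\leq C(e_j/\sigma)^{3/2}.$$
Together with \eqref{pointwise}, this gives
\begin{equation}\label{weak}
|B\cap\{d_j^2>\sigma\}|\leq C(e_j/\sigma)^{3/2}\quad\text{for all }\sigma>0,
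\end{equation}
the range $\sigma\leq Ce_j$ being trivial because $|B|<\infty$. In particular the functions $d_j^2/e_j$ are uniformly integrable on $B$.

\medskip
\emph{Step 2: a level set of area $o(e_j)$.} Choose $\eta,\zeta\in C_c^\infty(B;[0,1])$ with $\eta=1$ on $B_\rho$ and $\zeta=1$ on $\supp\eta$. Put $f_j=\zeta d_j$ on $\Omega_j\setminus K_j$. The coarea formula $\int_E|\nabla f|=\int\HH(E\cap\{f=\tau\})\,d\tau$ holds for continuous Sobolev functions $f$ and measurable sets $E$ \cite{msz}. With the Cauchy-Schwarz inequality and \eqref{weak}, it gives
$$\int_{\lambda/2}^{\lambda}\HH(\{f_j=\tau\})\,d\tau\leq\int_{B\cap\{d_j>\lambda/2\}}\big(|\nabla u_j|+C\big)\leq Ce_j^{1/2}e_j^{3/4}+Ce_j^{3/2}.$$
So there is $\tau_j\in(\lambda/2,\lambda)$ such that the closed set $L_j=K_j\cup\{f_j=\tau_j\}$ satisfies
\begin{equation}\label{cheap}
\HH(L_j\setminus K_j)\leq Ce_j^{5/4}.
\end{equation}

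\emph{Step 3: the competitor.} By Lemma \ref{jump}, the open sets $P_{j,k}=B\cap\{d_{j,k}<\tau_j\}$ are disjoint. They lie in $\{f_j<\tau_j\}$ and cover $\{f_j<\tau_j\}\cap\supp\eta$. Extend $v+\varphi$ from the convex set $A_k\cap B$ to a function $\psi_k\in W^{1,2}(B)$. On $\Omega_j\setminus L_j$ define
$$w_j=\begin{cases}
0&\text{in }\{f_j>\tau_j\},\\
(1-\eta)u_j+\eta\,(m_{j,k}+\sqrt{e_j}\,\psi_k)&\text{in }P_{j,k},\\
u_j&\text{in }\{f_j<\tau_j\}\setminus\supp\eta.
\end{cases}$$
These open sets cover $\Omega_j\setminus L_j$, and the formulas agree on the overlaps. Since $L_j\supset K_j$, the pair $(w_j,L_j)$ is a competitor in $B$. Almost everywhere in $B$,
$$e_j^{-1/2}|\nabla w_j|\leq\big|(1-\eta)e_j^{-1/2}\nabla u_j+q_j\big|,\qquad q_j=\sum_k\mathbf 1_{P_{j,k}}\big(\eta\nabla\psi_k+(\psi_k-v_{j,k})\nabla\eta\big).$$
For almost every $y\in A_k\cap B$ we have $v_{j,k}(y)\to v(y)$, and $y\in\Omega_{j,k}$ for large $j$. Hence $y\in P_{j,k}$ for large $j$. Therefore $q_j\to\eta\nabla v+\nabla\varphi$ almost everywhere. On $P_{j,k}$ we have $v_{j,k}^2=d_j^2/e_j$, so the $|q_j|^2$ are uniformly integrable, and the convergence also holds in $L^2(B)$.

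Divide the minimality inequality by $e_j$. By \eqref{cheap} and $h_j(2\rho)=o(e_j)$,
$$\int_B|\xi_j+\nabla v|^2\leq\int_B|(1-\eta)\xi_j+\nabla(v+\varphi)|^2+o(1).$$
Since $\xi_j\rightharpoonup0$, expanding the squares gives
$$\limsup_j\int_{B_\rho}|\xi_j|^2+\int_{B_\rho}|\nabla v|^2\leq\int_{B_\rho}|\nabla(v+\varphi)|^2.$$
So $v$ is energy minimizing, and the choice $\varphi=0$ gives the strong convergence. \qed

\section{Estimates and regularity}

\subsection{Energy minimizing functions outside a cone}

The following fact is known. It is the model case of \cite{le0}, and the differential inequality in its proof goes back to Bonnet \cite{b}.

\begin{lem}\label{neumann}
Let $Z$ be empty or a minimal cone centered at $0$, and let $v$ be energy minimizing in $B_R\setminus Z$. Then $\rho^{-2\sqrt2}\int_{B_\rho}|\nabla v|^2$ is nondecreasing on $(0,R)$.
\end{lem}

{\bf Proof :} Let $A$ be a chamber and $S=A\cap\partial B_1$. Let $\gamma$ be the standard Gaussian measure restricted to $A$. Since $A$ is convex, the Brascamp-Lieb inequality \cite{bl} gives $\int f^2d\gamma\leq\int|\nabla f|^2d\gamma$ for Lipschitz $f$ with $\int f\,d\gamma=0$. Take $f(y)=|y|\psi(y/|y|)$, where $\psi$ is Lipschitz with mean zero on $S$. The Gaussian mean of $|y|^2$ is $3$, so $3\int_S\psi^2\leq\int_S(\psi^2+|\nabla_\tau\psi|^2)$, where $\nabla_\tau$ is the tangential gradient. By density,
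\begin{equation}\label{gap}
2\int_S\psi^2\leq\int_S|\nabla_\tau\psi|^2\quad\text{for all }\psi\in W^{1,2}(S)\text{ with mean zero.}
\end{equation}

Let $E(\rho)=\int_{A\cap B_\rho}|\nabla v|^2$. Test the Euler-Lagrange equation of $v$ with $(v-m)\mathbf 1_A$ times radial cutoffs. For almost every $\rho$ this gives $E(\rho)=\int_{\rho S}(v-m)\partial_\nu v$ for all $m\in\R$, where $\partial_\nu$ is the radial derivative. Let $m$ be the mean of $v$ on $\rho S$. By \eqref{gap},
$$E(\rho)\leq\frac\rho{\sqrt2}\|\nabla_\tau v\|_{L^2(\rho S)}\|\partial_\nu v\|_{L^2(\rho S)}\leq\frac\rho{2\sqrt2}E'(\rho).$$
Integrate, and sum over the chambers. \qed

\subsection{Decay of the normalized energy}

We call a gauge $\bar h$ \emph{regular} if it is positive and $\bar h(t)/\sqrt t$ is nonincreasing. Such a gauge is continuous. The main example is $\kappa t^b$ with $b\leq1/2$.

\begin{prop}\label{decay}
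There are absolute constants $\varepsilon_1>0$ and $C_1$ with the following property. Let $(u,K)$ be a minimizer in $\Omega\supset B(x,r)$, and let $\bar h$ be a regular gauge with $h\leq\bar h$ on $(0,r]$. If $\omega(x,r)\leq\bar h(r)\leq\varepsilon_1$, then
$$\omega(x,t)\leq C_1\bar h(t)\quad\text{for }0<t\leq r.$$
\end{prop}

{\bf Proof :} Otherwise, for each $j\geq2$ take a counterexample with $C_1=j$ and $\varepsilon_1=j^{-2}$. Let $t\leq r$ be the largest radius such that $\omega(x,t)\geq j\bar h(t)$. Then $t<r$ and equality holds at $t$. Put $e_j=j\bar h(t)\leq1/j$. Since
$$j\bar h(t)=\omega(x,t)\leq(r/t)^2\,\bar h(r)\leq(r/t)^{5/2}\,\bar h(t),$$
we have $r/t\geq j^{2/5}$. Rescale $B(x,t)$ to $B_1$. By the choice of $t$ and the regularity of $\bar h$, the resulting minimizers satisfy
$$\int_{B_1}|\nabla u_j|^2=e_j,\qquad\int_{B_\rho}|\nabla u_j|^2\leq e_j\rho^{5/2},\qquad h_j(\rho)\leq\frac{e_j\sqrt\rho}j\qquad\text{for }1\leq\rho\leq j^{2/5}.$$
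Proposition \ref{linear} gives an energy minimizing function $v$ in $\R^3\setminus Z$ with $\int_{B_1}|\nabla v|^2=1$ and $\int_{B_\rho}|\nabla v|^2\leq\rho^{5/2}$ for $\rho\geq1$. Let $z$ be a center of $Z$. The quantity $\rho^{-2\sqrt2}\int_{B(z,\rho)}|\nabla v|^2$ is nondecreasing by Lemma \ref{neumann}. It tends to $0$ as $\rho\to\infty$, because $5/2<2\sqrt2$. Hence $\nabla v=0$, a contradiction. \qed

\subsection{Almost minimality of the singular set}

\begin{prop}\label{defect}
There are absolute constants $\varepsilon_2,c_2>0$ and $C$ with the following property. Let $(u,K)$ be a minimizer in $\Omega\supset B(x,r)$, and let $\bar h$ be a regular gauge with $h\leq\bar h$ on $(0,r]$ and $\omega(x,r)\leq\bar h(r)\leq\varepsilon_2$. Put $U=B(x,c_2r)$.

{\rm(i)} Lemma \ref{chain} applies to all $y\in B(x,r/2)\setminus K$ and $s\leq2c_2r$, with $M\leq C\bar h(s)$.

{\rm(ii)} For $y\in U$ and $s\leq2c_2r$, the oscillation of $u$ on each component of $B(y,2s)\setminus K$ is at most $C\sqrt{s\bar h(s)}$.

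{\rm(iii)} The set $K\cap U$ is almost minimal in $U$ with gauge $C\bar h$.
\end{prop}

{\bf Proof :} For $y\in B(x,r/2)$ we have $\omega(y,r/2)\leq4\bar h(r)\leq6\bar h(r/2)$. If $6\varepsilon_2\leq\varepsilon_1$, Proposition \ref{decay} applied with $6\bar h$ gives
\begin{equation}\label{everywhere}
\omega(y,t)\leq6C_1\bar h(t)\quad\text{for }y\in B(x,r/2),\ t\leq r/2.
\end{equation}
This proves (i), with $c_2=1/(4\Lambda)$ and $(6C_1+1)\varepsilon_2\leq\delta$.

For (ii), partition $B(y,4s)$ into an absolute number of cells of diameter less than $s/2$. By (i), each $z\in B(y,2s)\setminus K$ has an escape point $z^*\in B(y,4s)$. If $z_1^*$ and $z_2^*$ are in the same cell, both balls $B(z_i^*,s/2)$ lie in $B(z_1^*,s)\subset B(z_1,3s)\setminus K$. The Poincar\'e inequality and Lemma \ref{chain} then give $|u(z_1)-u(z_2)|\leq C\sqrt{s\bar h(s)}$. So $u(B(y,2s)\setminus K)$ is covered by intervals of total length at most $C\sqrt{s\bar h(s)}$. The image of a component is an interval, and (ii) follows.

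For (iii), let $f$ and $s$ be as in the definition of almost minimal sets. We may assume $s\leq2c_2r$, the diameter of $U$. Extend $f$ by the identity. There is a ball $B=B(y,s)$ with $y\in U$ such that $f(B)\subset B$ and $f=\mathrm{id}$ outside a compact subset of $B$. Write $2B=B(y,2s)$. The set $L=f(K)$ is closed and equals $K$ outside $B$.

We recall why $f$ preserves separation (compare \cite[Remark 1.8]{d3}). Let $V$ be a component of $2B\setminus K$. Since $f(\partial V)\subset L\cup\partial(2B)$, the degree $\deg(f,V,\cdot)$ is locally constant on $2B\setminus L$. Outside $B$ it equals $\mathbf 1_V$. So for each component $V'$ of $2B\setminus L$, the set $V'\setminus B$ is contained in a single component $V$. In particular \eqref{sep} holds.

Choose $\eta\in C_c^\infty(2B;[0,1])$ with $\eta=1$ near $\bar B$ and $|\nabla\eta|\leq C/s$. If $V'\subset B$, put $w=0$ on $V'$. Otherwise put
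$$w=m_V+(1-\eta)(u-m_V)\quad\text{on }V',$$
where $V\supset V'\setminus B$ and $m_V$ is any value taken by $u$ on $V$. With $w=u$ outside $2B$, the pair $(w,L)$ is a competitor in $2B$. By (ii), $|\nabla w|\leq|\nabla u|+C\sqrt{\bar h(s)/s}$. Minimality and \eqref{everywhere} give
$$\HH(K\cap2B)\leq\HH(L\cap2B)+Cs^2\bar h(s).$$
Subtracting $\HH(K\cap L\cap2B)$ from both sides proves (iii). \qed

\subsection{Conclusion about regularity}

To apply Theorem \ref{taylor} we still need a point of $K$ with the density of $Z$. Results of this kind are in \cite[Propositions 16.24 and 18.1]{d3} and \cite{cl}. Here the point comes directly from the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{kkm}: closed sets $F_1,\dots,F_N$ have a common point in a simplex with vertices $x_1,\dots,x_N$ if each face $\mathrm{conv}\{x_k\,;\,k\in I\}$, including the simplex itself, is covered by $\bigcup_{k\in I}F_k$.

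\medskip
{\bf Proof of Theorem \ref{main} :} We may assume $b\leq1/2$, since decreasing $b$ weakens \eqref{gauge}. Take $\alpha$ from Theorem \ref{taylor}. Suppose that for each $j$ there is a counterexample $(u_j,K_j)$ with $\varepsilon=c=1/j$. After rescaling, rotating and extracting, we have $B(x,r)=B_1$, the cone $Z$ does not depend on $j$, and the sequence converges to $(v,Z)$ in $B_1$.

\medskip
\emph{Step 1: reduction to small energy.} The limit has gauge $0$, so $v$ is energy minimizing in $B_1\setminus Z$. By Lemma \ref{strong}, Lemma \ref{neumann} and \eqref{trivial},
$$\lim_j\omega_j(0,a)=a^{-2}\int_{B_a}|\nabla v|^2\leq4\pi a^{2\sqrt2-2}\quad\text{for }0<a<1.$$
Hence there are $a_j\in[j^{-1/2},1]$ with $\omega_j(0,a_j)\to0$. Rescale $B_{a_j}$ to $B_1$, keep the same notation, and extract again. For some $\kappa_j\to0$ we now have
$$D_{0,1}(K_j,Z)\to0,\qquad\omega_j(0,1)\leq\kappa_j,\qquad h_j(t)\leq\kappa_jt^b\quad\text{for }t\leq1.$$
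It suffices to show that, for large $j$, $K_j$ is $C^{1,\alpha}$ equivalent to $Z$ in a fixed ball $B_{t_0}$. Indeed $a_jt_0\geq1/j$ for large $j$, so this contradicts the choice of the counterexamples.

For large $j$, Proposition \ref{defect} applies with $\bar h(t)=\kappa_jt^b$ and $U=B_{c_2}$. Choose the balls $Q_k$ inside $U$, and let $V_{j,k}$ be the component of $U\setminus K_j$ that contains $Q_k$. If $V_{j,k}=V_{j,l}$, then $\Omega_{j,k}=\Omega_{j,l}$, and $|m_{j,k}-m_{j,l}|\leq C\sqrt{\kappa_j}$ by Proposition \ref{defect}(ii). By Lemma \ref{jump}, the $N$ components $V_{j,k}$ are therefore distinct for large $j$.

\medskip
\emph{Step 2: a point where the $N$ components meet.} Fix $\sigma\in(0,c_2/2)$ and put $s=\sigma/20$. Let $y=\sigma\sum_{k\in I}\mu_kp_k$, with $\mu_k\geq0$ and $\sum\mu_k=1$, be a point in a face of the simplex with vertices $\sigma p_1,\dots,\sigma p_N$. If $l\notin I$, there is $k\in I$ with $\mu_k\geq1/3$, and
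$$y\cdot(p_k-p_l)=\sigma\mu_k(1-p_k\cdot p_l)\geq\sigma/3.$$
Thus $\dist(y,A_l)\geq\sigma/6>3s$ for all $l\notin I$.

By Proposition \ref{defect}(i), every point of $B(y,s)\setminus K_j$ is joined in $U\setminus K_j$ to a point $y^*\in B(y,3s)$ with $\dist(y^*,K_j)\geq s$. For $j$ large, independently of $y$, it follows that $y^*\in A_k^{s/2}\cap U\subset V_{j,k}$ for some $k$, and necessarily $k\in I$. As $K_j$ has empty interior, $y\in\bigcup_{k\in I}\overline{V_{j,k}}$.

The lemma of \cite{kkm} now gives a point of $\bigcap_k\overline{V_{j,k}}$ in $\bar B_\sigma$. Since $\sigma$ is arbitrary, we obtain points
$$z_j\in\bigcap_{k=1}^N\overline{V_{j,k}},\qquad z_j\to0.$$
They belong to $K_j$, because the $V_{j,k}$ are distinct components and $N\geq2$.

\medskip
\emph{Step 3: the parameterization.} Let $\rho=c_2/400$. By Proposition \ref{defect}(iii), Theorem \ref{taylor} applies to $K_j\cap U$ at $z_j$, with $\kappa=C\kappa_j$. Write $\theta_j$ for the density ratios of $K_j$.

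Take $X$ and $\Phi$ from part (ii) of that theorem, with $t$ small. The neighborhood $\Phi(B(z_j,t/2))$ of $z_j$ is cut by $K_j$ into as many components as $X$ has chambers. It meets all the $V_{j,k}$, so $X$ has at least $N$ chambers, and $\theta_j(z_j)\geq\theta_Z$. On the other hand $\theta_j(z_j,110\rho)\to\theta_Z$, by Lemma \ref{strong} and because $z_j\to0$. Since the density takes only three values, part (i) gives $\theta_j(z_j)=\theta_Z$ for large $j$.

The hypotheses of part (iii) thus hold for large $j$, with the cone $z_j+Z$. We get $X$ and $\Phi$ for the fixed radius $t=c_*\rho$. As $\theta_X=\theta_Z$, there is a rotation $O$ with $X=z_j+OZ$. Put
$$\phi(y)=\Phi\big(z_j+\tfrac32Oy\big)\quad\text{for }y\in B_{t/2}.$$
Since $\Phi(z_j)=z_j$ and $|\Phi-\mathrm{id}|\leq t/100$, the image $\Phi(B(z_j,3t/4))$ of $\phi$ lies in $B(z_j,t)$ and contains $B(z_j,2t/3)$. The last ball contains $B_{t/2}$ for large $j$. Finally $K_j\cap\phi(B_{t/2})=\phi(Z\cap B_{t/2})$. So $K_j$ is $C^{1,\alpha}$ equivalent to $Z$ in $B_{t/2}$, as required. \qed

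\medskip
{\bf Proof of Theorem \ref{main2} :} Take $\alpha$ from Theorem \ref{main}, and suppose that for each $j$ there is a counterexample with $\varepsilon=j^{-3}$ and $c=j^{-2}$. Rescale $B(x,r)$ to $B_j$. Then $\int_{B_j}|\nabla u_j|^2\leq1/j$ and $h_j(t)\leq j^{-3}t^b$ for $t\leq j$, while $K_j$ is not equivalent to any minimal cone in $B_{1/j}$.

By Theorems \ref{limits} and \ref{global}, a subsequence of $K_j$ converges to a minimal cone that contains $0$. In some ball $B_{2\rho}$ with $\rho<1$, this cone coincides with a minimal cone $Z$ centered at $0$. For large $j$, Theorem \ref{main} applies to $K_j$ and $Z$ in $B_\rho$. It gives the equivalence in a ball that does not depend on $j$, hence in $B_{1/j}$. This is a contradiction. \qed

\begin{rem}\label{general}
Let $h$ be an arbitrary gauge, and suppose that $\omega(x,r)+h(r)\leq\varepsilon_2/2$. Then
$$\bar h(t)=\frac{\varepsilon_2}2\sqrt{t/r}+\sup_{0<s\leq r}h(s)\min\big(1,\sqrt{t/s}\big)$$
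is a regular gauge to which Proposition \ref{defect} applies. So $K$ is still almost minimal in $B(x,c_2r)$, with gauge $C\bar h$. The same holds in a smaller ball if $D_{x,r}(K,Z)+h(r)$ is small, because the reduction to small energy in Step 1 uses only the smallness of $h(r)$.

However, $K$ need not be $C^{1,\alpha}$. Let $f\in C^1_c(\R)$, with $f(0)=0$ and $|f'|\leq\kappa$ small, be such that $f'$ is not H\"older continuous in any neighborhood of $0$. Let $\mu\leq2\kappa$ be the modulus of continuity of $f'$. In $\Omega=\R^3$ take $K=\{y_3=f(y_1)\}$ and $u=\mathbf 1_{\{y_3>f(y_1)\}}$. Let $(w,L)$ be a competitor in a ball $B$ of radius $t$ that meets $K$, and let $\nu$ be the normal to $K$ at a point of $K\cap B$. Each line parallel to $\nu$ crosses $K$ exactly once. If it does so in $B$, the separation constraint forces it to meet $L\cap B$. Projecting along $\nu$, we get
$$\HH(L\cap B)\geq(1-C\mu(2t))\,\HH(K\cap B).$$
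Hence $(u,K)$ is a reduced minimizer with gauge $C\mu(2t)\leq C\kappa$, and $D_{0,1}(K,\{y_3=0\})\leq\kappa$. Yet $K$ is not a $C^{1,\alpha}$ surface near $0$ for any $\alpha>0$.
\end{rem}

\end{document}
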